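\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[Periodic solutions of an SIS model]
{Time-periodic solutions of an SIS epidemic model\\ for either ordering of the diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Song, Zhang and Zhou showed that the diffusive SIS model with
standard incidence can have positive time-periodic solutions on an
interval, with $\beta>\gamma$ and some $d_I>d_S$. We obtain such
solutions on every smooth bounded domain, for every sufficiently large
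$d_I/d_S$, and with $\beta/\gamma$ arbitrarily close to one. In
dimension at least two, one of the two rates can be constant. We then
show that the ordering $d_I>d_S$ is not necessary. After an arbitrarily
localized change of any domain of dimension at least two, periodic
solutions exist for every sufficiently large $d_S/d_I$, even with
$\beta>(1+\frac1{280})\gamma$. This margin is optimal up to a factor
smaller than six: if $\beta\ge(1+\frac1{50})\gamma$, the endemic
equilibrium is globally attractive on every domain and for all
diffusion rates. The previously known condition was $\beta>2\gamma$.
\end{abstract}
\maketitle

\section{Introduction}

A basic question about spatial epidemic models is whether movement in
a heterogeneous environment can produce recurrent outbreaks without
seasonal forcing. We study it for the
susceptible--infected--susceptible (SIS) model of Allen, Bolker, Lou
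and Nevai \cite{Allen},
\begin{equation}\label{eq:model}
\begin{cases}
S_t=d_S\Delta S-\beta(x)\dfrac{SI}{S+I}+\gamma(x)I,&x\in\Omega,\ t>0,\\[7pt]
I_t=d_I\Delta I+\beta(x)\dfrac{SI}{S+I}-\gamma(x)I,&x\in\Omega,\ t>0,\\[5pt]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^n$ is a smooth bounded connected domain,
$d_S,d_I>0$, and the transmission and recovery rates $\beta,\gamma$
are smooth and positive on $\overline\Omega$. The flow preserves
$M=\int_\Omega(S+I)$. If $\beta>\gamma$, then for each $M>0$ there is
exactly one positive steady state, the endemic equilibrium
\cite{Allen}.

Its stability was left open in \cite{Allen}. Peng and Liu \cite{PL}
proved global stability when $d_S=d_I$ or when $\beta/\gamma$ is
constant. Bai, Du, Li and Zhou \cite{Bai} gave conditions for local
stability and asked whether periodic solutions can exist. Li, Song,
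Zhang and Zhou \cite{LSZZ} answered this question: on an interval, for
each $d_S$, they found some $d_I>d_S$ and rates $\beta>\gamma$ with a
nonstationary positive periodic solution. They also report a global
stability theorem under the condition $\beta>2\gamma$, which we know
only through their account.

These results leave three questions. How much heterogeneity does an
oscillation require? Must infected individuals move faster than
susceptible ones? What happens when $\min\beta/\gamma$ lies between
$1$ and $2$? The second question matters for applications, since
illness usually reduces mobility.

Say that \eqref{eq:model} \emph{oscillates} if, for every $M>0$, it has
a strictly positive classical solution of mass $M$ that is periodic
and nonconstant in time. Our first result contains
\cite[Theorem~1.1]{LSZZ}.

\begin{theorem}\label{thm:A}
Let $\Omega\subset\R^n$, $n\ge1$, and $\varepsilon>0$ be given. There is
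$K>1$ such that, whenever $d_I\ge Kd_S$, system \eqref{eq:model}
oscillates for some rates satisfying
\[
\gamma<\beta<(1+\varepsilon)\gamma\quad\text{on }\overline\Omega .
\]
If $n\ge2$, either one of $\beta,\gamma$, chosen in advance, can be
taken constant.
\end{theorem}

For $n\ge2$, an arbitrarily small relative variation in a single rate
is therefore enough. By \cite{PL}, some variation is necessary. Our
second result reverses the ordering of the diffusion rates.

\begin{theorem}\label{thm:B}
Let $\Omega_0\subset\R^n$, $n\ge2$, be a smooth bounded domain, and let
$\mathcal U$ be a neighborhood of a point of $\partial\Omega_0$. There
are a smooth bounded domain $\Omega$, diffeomorphic to $\Omega_0$ and
equal to it outside $\mathcal U$, and a number $K>1$ with the
following property. Whenever $d_S\ge Kd_I$, system \eqref{eq:model}
oscillates for some rates satisfying
\[
\beta>\Bigl(1+\frac1{280}\Bigr)\gamma\quad\text{on }\overline\Omega .
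\]
\end{theorem}

No choice of domain or diffusion rates allows a much larger margin.

\begin{theorem}\label{thm:C}
Let $n\ge1$, $\Omega$, $d_S$ and $d_I$ be arbitrary, and suppose that
\[
\beta\ge\Bigl(1+\frac1{50}\Bigr)\gamma\quad\text{on }\overline\Omega .
\]
Then every solution of \eqref{eq:model} with continuous nonnegative
initial data and $I(0,\cdot)\not\equiv0$ converges uniformly to the
endemic equilibrium of the same mass.
\end{theorem}

Let $R_n$ be the supremum of $\min\beta/\gamma$ over all oscillating
systems in dimension $n$. The results described in \cite{LSZZ} give
$1<R_1\le2$. Our theorems give
\[
1<R_1\le1+\frac1{50},\qquad
1+\frac1{280}<R_n\le1+\frac1{50}\quad(n\ge2).
\]
We do not determine $R_n$ exactly. We also leave open whether an
interval can oscillate with $d_I<d_S$, and we do not study the
stability of the periodic orbits.

As in \cite{LSZZ}, we prescribe an equilibrium, recover the rates from
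it, prove instability, and then apply a Hopf theorem. The main work is
in finding the unstable equilibria. For Theorem~\ref{thm:A} we use a
small, highly infected core. For Theorem~\ref{thm:B} we attach two
chains of chambers to the domain. One amplifies a delayed response to
the susceptible density, and the other cancels the in-phase response of
the rest of the population. The delays come from the classical linear
chain trick \cite{MacDonald}. The reduction of chambers joined by thin
tubes to patches goes back to \cite{HV,Morita}.

Theorem~\ref{thm:C} uses the Volterra functional; see \cite{NSW} for
functionals of this type at nonconstant steady states. Here its
reaction terms have no sign. We absorb them into the gradient terms
by a nonlinear version of the Riccati proof of Hardy's inequality.

Section~\ref{sec:hopf} contains the bifurcation argument.
Sections~\ref{sec:A} and \ref{sec:B} construct the unstable equilibria
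and prove Theorems~\ref{thm:A} and \ref{thm:B}. Section~\ref{sec:C}
proves Theorem~\ref{thm:C}.

\section{From instability to periodic solutions}\label{sec:hopf}

Write $p=d_S$, $q=d_I$ and $\C_+=\{\Rea\lambda>0\}$. All elliptic
problems on bounded domains carry Neumann conditions. For an endemic
equilibrium $(s,h)$, put
\[
\sigma=\frac s{s+h},\qquad r=1-\sigma,\qquad
f_*=(\beta\sigma-\gamma)h=p\Delta s=-q\Delta h .
\]
The linearized eigenvalue problem is
\begin{equation}\label{eq:lin}
\lambda\phi=p\Delta\phi-a\phi-b\psi,\qquad
\lambda\psi=q\Delta\psi+a\phi+b\psi,
\end{equation}
where $a=\beta r^2$ and $b=\beta\sigma^2-\gamma$. We call $(s,h)$
\emph{unstable} if \eqref{eq:lin} has an eigenvalue in $\C_+$. The
eigenfunction then satisfies $\int(\phi+\psi)=0$ automatically.

\begin{proposition}\label{prop:hopf}
Let $\beta>\gamma$ and let $(s,h)$ be unstable. Fix $\chi=1$ or
$\chi=\sigma$, and set
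\[
\beta_\tau=\beta+\tau\chi/\sigma,\qquad
\gamma_\tau=\gamma+\tau\chi\qquad(\tau\ge0).
\]
Then $\min\beta/\gamma\le\beta_\tau/\gamma_\tau\le\max\beta/\gamma$,
and the system with rates $\beta_\tau,\gamma_\tau$ oscillates for some
$\tau>0$.
\end{proposition}

The proof follows \cite[Section~2]{LSZZ}, with two changes. Our path
keeps $\gamma$ constant if it is constant and $\chi=1$, and likewise
$\beta$ if $\chi=\sigma$. We also avoid the spectral gaps that are
special to one dimension.

\subsection{The equilibrium and its linearization along the path}

The function $ps+qh$ is harmonic, hence constant. So $1/\sigma=1+h/s$
is an increasing function of $h$. The maximum principle and Hopf's
lemma, applied to $q\Delta h+(\beta\sigma-\gamma)h=0$ at the extrema of
$h$, give
\begin{equation}\label{eq:range}
\min\beta/\gamma\le 1+h/s\le\max\beta/\gamma .
\end{equation}
Since $\beta_\tau/\gamma_\tau$ lies between $\beta/\gamma$ and
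$1/\sigma$, the first assertion of the proposition follows. Since
$\beta_\tau\sigma-\gamma_\tau=\beta\sigma-\gamma$, the pair $(s,h)$ is
an equilibrium for all $\tau$. Let $L_\tau$ be the linearization on
$\{\int(\phi+\psi)=0\}$, with coefficients $a_\tau,b_\tau$.

\begin{lemma}\label{lem:path}
Zero is never an eigenvalue of $L_\tau$. For large $\tau$, all
eigenvalues have negative real part.
\end{lemma}

\begin{proof}
Let $(\phi,\psi)$ solve \eqref{eq:lin} with $\lambda=0$. Then
$p\phi+q\psi$ is constant. The pair $(s,h)$ is also a solution, and
after subtracting a multiple of it we have $p\phi+q\psi=0$. Thus
$q\Delta\psi+(b_\tau-qa_\tau/p)\psi=0$. This potential is strictly
smaller than $\beta\sigma-\gamma$, and $q\Delta+\beta\sigma-\gamma$ has
principal eigenvalue zero, with eigenfunction $h$. Hence $\psi=0$. All
solutions are therefore multiples of $(s,h)$, which has nonzero mass.

For an eigenfunction $(sZ,hW)$, test \eqref{eq:lin} with
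$(\overline Z,\overline W)$ and use $a_\tau s+b_\tau h=f_*$. This gives
the energy identity of \cite{LSZZ},
\[
\Rea\lambda\int(s|Z|^2+h|W|^2)
=-\int\Bigl[ps|\nabla Z|^2+qh|\nabla W|^2
+\Bigl(a_\tau s-\frac{f_*}2\Bigr)|Z-W|^2\Bigr].
\]
For large $\tau$ we have $a_\tau s>f_*/2$. Then $\Rea\lambda\ge0$
forces $Z=W$ to be constant, and the constant is zero by the mass
condition.
\end{proof}

\subsection{An isolated crossing and the bifurcation}

We use the following Hopf theorem \cite{CMY}, \cite[Section~3.2]{Hooton}.
Let $g(\tau,z)$ be a $C^2$ family of vector fields near $0\in\R^N$,
with $g(\tau,0)=0$. Suppose that $D_zg(\tau,0)$ is invertible at
$\tau_*$ and hyperbolic for nearby $\tau\ne\tau_*$, and that its
unstable dimension differs on the two sides of $\tau_*$. Then there
are nonconstant periodic solutions tending uniformly to $0$, at
parameters tending to $\tau_*$.

\begin{proof}[Proof of Proposition~\ref{prop:hopf}]
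In $L^2$, the operator $L_\tau$ is a bounded perturbation, affine in
$\tau$, of a nonpositive self-adjoint operator with compact resolvent.
Its eigenvalues thus satisfy $\Rea\lambda\le C$ and
$|\Ima\lambda|\le C$, locally uniformly in $\tau$.

Let $\Sigma$ be the set of $\tau\ge0$ for which $L_\tau$ has a pair of
eigenvalues $\lambda,-\lambda$. It contains every $\tau$ with an
imaginary eigenvalue. Near a given parameter, all such pairs lie inside
a fixed contour in the resolvent set. By the Riesz projection, the
enclosed eigenvalues are the roots of a monic polynomial
$P(\lambda,\tau)$ that is analytic in $\tau$. So $\Sigma$ is locally
the zero set of an analytic function, the resultant of
$P(\lambda,\tau)$ and $P(-\lambda,\tau)$. Large $\tau$ are not in
$\Sigma$. By the identity theorem and connectedness, $\Sigma$ is
discrete.

The number of eigenvalues in $\C_+$, with multiplicity, is locally
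constant off $\Sigma$. It is positive near $\tau=0$ and zero for large
$\tau$. Hence it changes across some $\tau_*\in\Sigma$ with $\tau_*>0$.

Now consider zero-mass perturbations of $(s,h)$ in $L^k(\Omega)^2$,
with $k>n$. The linear part is sectorial, and the nonlinearity is
smooth near zero in $W^{1,k}(\Omega)^2\subset C(\overline\Omega)^2$.
Adjoin the equation $\dot\tau=0$ and take a $C^3$ center manifold at
$\tau_*$ \cite[Chapter~6]{Henry}. It contains the equilibria
$(\tau,0)$. The eigenvalues of the reduced linearization are those of
$L_\tau$ that continue the imaginary eigenvalues of $L_{\tau_*}$. By
Lemma~\ref{lem:path} and the choice of $\tau_*$, the Hopf theorem
applies. The resulting periodic solutions are positive because they are
uniformly close to $(s,h)$, and classical by parabolic regularity.
Positive multiples of solutions of \eqref{eq:model} are solutions, so
every mass occurs.
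\end{proof}

\subsection{Persistence of eigenvalues}

Both constructions below end with the following standard fact.

\begin{lemma}\label{lem:persist}
Let $T_j(\lambda)$ and $T(\lambda)$ be analytic families of compact
operators on a Hilbert space, for $\lambda\in\C_+$, with $T_j\to T$
locally uniformly in norm. If $1-T(\lambda)$ is invertible for some
but not all $\lambda\in\C_+$, then for all large $j$ the operator
$1-T_j(\lambda)$ has a nontrivial kernel for some $\lambda\in\C_+$.
\end{lemma}

\begin{proof}
By the analytic Fredholm theorem, there is a closed disk in $\C_+$ such
that $1-T$ has a kernel at the center and is invertible on the
boundary. Suppose that $1-T_j$ is invertible on the whole disk along a
subsequence. The maximum principle bounds the inverses uniformly at the
center. Then $1-T$ is injective there, a contradiction.
\end{proof}

\section{Construction of an unstable equilibrium for large
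\texorpdfstring{$d_I/d_S$}{dI/dS}}\label{sec:A}

Rescaling time, we take $p=1$. Dilating the domain multiplies the rates
and the eigenvalues by a common positive constant. We may therefore
assume that $\Omega$ contains the ball $B_3$ centered at the origin,
and work on $\Omega_L=L\Omega$. We first fix a large $L$ and then let
$q\to\infty$.

\subsection{The coefficients and the limiting eigenvalue problem}

Let $y,\theta$ be smooth on $\overline\Omega_L$, with $y$ constant near
the boundary and
\begin{equation}\label{eq:ytheta}
0<y<1,\qquad\theta>0,\qquad\theta y>\Delta y .
\end{equation}
Put $s=1-y$ and $h=y/q$. Set one of $\beta,\gamma$ equal to
$q^2\theta(1-y)/y$, and define the other by
$\beta\sigma-\gamma=-q\Delta y/y$. Then $(s,h)$ is an equilibrium. As
$q\to\infty$, we have $qr\to y/(1-y)$, while $\beta/q^2$ and
$\gamma/q^2$ both tend to $\theta(1-y)/y$. Consequently, uniformly in
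$x$,
\begin{equation}\label{eq:limits}
\frac\beta\gamma\to1,\quad
\frac{\beta-\gamma}q\to\theta-\frac{\Delta y}y>0,\quad
a\to a_\infty:=\frac{\theta y}{1-y},\quad
\frac bq\to-\theta-\frac{\Delta y}y .
\end{equation}
With $q\psi=yW$, the limit of \eqref{eq:lin} is
\begin{equation}\label{eq:limitA}
(\lambda-\Delta+a_\infty)\phi=(\Delta y+\theta y)W,\qquad
-\nabla\cdot(y^2\nabla W)+\theta y^2W=a_\infty y\phi .
\end{equation}

\begin{proposition}\label{prop:A}
For large $L$ there are $y,\theta$ as above such that \eqref{eq:limitA}
has a nonzero solution for some but not all $\lambda\in\C_+$. If
$n\ge2$, the function $\theta(1-y)/y$ is constant.
\end{proposition}

\subsection{A scalar equation with a root in the right half-plane}

On $\R^n$, let $z_\lambda=(\lambda-\Delta)^{-1}\mathbf 1_{B_1}$. The
convex hull argument in the next lemma is borrowed from
\cite[Appendix~A]{LSZZ}. For $n=1$, radial means even.

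\begin{lemma}\label{lem:g}
There are $R>1$ and a smooth radial $g\ge0$, with $\int g=1$ and
$\{g>0\}=\{1<|x|<R\}$, such that $F(\lambda)=\int z_\lambda g$
vanishes at $\lambda=1+\ii$.
\end{lemma}

\begin{proof}
Let $\lambda=1+\ii$. Outside $B_1$, the function $z_\lambda$ is a
multiple of the decaying radial solution of $\Delta z=\lambda z$. If
the multiple is zero, any $g$ will do. Otherwise
$z_\lambda\sim C|x|^{(1-n)/2}e^{-\sqrt\lambda|x|}$ with $C\ne0$, so
$z_\lambda$ winds infinitely often around zero. For large $R$, there
are three radii in $(1,R)$ at which its values have zero in the
interior of their convex hull. The integrals of $z_\lambda$ against
narrow nonnegative radial bumps at these radii then generate $\C$ as a
convex cone. Start from any smooth radial function that is positive
on the annulus and zero elsewhere. Add a nonnegative combination of the
bumps to cancel its integral against $z_\lambda$, and normalize.
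\end{proof}

Note that $F$ is analytic in $\C_+$ and positive on $(0,\infty)$.

\subsection{The profile}

Put $\delta=1/\log L$ and $\alpha=\sqrt\delta$. Choose a smooth radial
$k\ge0$ with $\int k=1$ as follows. For $n\ge2$, it is supported in
$L<|x|<2L$ and $k\le CL^{-n}$. For $n=1$, it is supported in
$L<|x|<(1+\delta)L$ and $k\le C/(\delta L)$.

Let $u$ be the radial solution of $-\Delta u=g-k$ that vanishes for
$|x|\ge2L$. It is nonincreasing in $|x|$. On $B_1$ it equals a constant
$U$, which is comparable to $L$, $\log L$ or $1$ for $n=1$, $n=2$ or
$n\ge3$, respectively. On $B_L$, the difference $U-u$ is independent of
$L$ and is positive for $|x|>1$. Define
\[
c=\begin{cases}2\|k\|_\infty/(U\delta^2),&n\ge2,\\ L^{-8},&n=1,\end{cases}
\qquad\omega=\sqrt{c/\alpha},\qquad J=\frac{1-\delta-\omega}U,
\]
and
\[
y=\delta+Ju,\qquad
\theta=\frac{cy}{1-y}+\begin{cases}0,&n\ge2,\\ Jk/y,&n=1.\end{cases}
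\]
Then $1-y=\omega+J(U-u)$, $\Delta y=J(k-g)$ and $Jk<\theta y$. In
particular, \eqref{eq:ytheta} holds. As $L\to\infty$, $J$ stays
bounded and $y$ stays bounded away from zero on $B_R$. Set
\[
m=\int_{\Omega_L}\theta y^2,\qquad
\mu=\sup_{\Omega_L}\theta+\sup_{\Omega_L\setminus B_R}\frac\theta{(1-y)^2}.
\]

\begin{lemma}\label{lem:profile}
As $L\to\infty$, we have $m+\mu=o(\alpha J)$, and
$a_\infty y/\alpha\to\mathbf 1_{B_1}$ boundedly and almost everywhere
on $B_R$. Moreover $\|a_\infty\|_\infty\to0$.
\end{lemma}

\begin{proof}
On $B_R$ we have $a_\infty=\alpha y^2\omega^2/(\omega+J(U-u))^2$, and
$\omega/J\to0$. Outside $B_R$ we have $a_\infty\le\mu$. It remains to
estimate $m$ and $\mu$. We use $1-y\ge\omega$ everywhere and
$1-y\ge J/C$ outside $B_R$.

Let $n\ge2$. Then $c\le CL^{-n}\log^2L$ and
$\alpha J\ge(\log L)^{-3/2}/C$. Hence
\[
\mu+\int_{B_{\sqrt L}}\theta y^2
\le C\Bigl(\frac c\omega+\frac c{J^3}+\frac{cL^{n/2}}J\Bigr)
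=O(L^{-1/2}).
\]
For $\sqrt L\le|x|\le2L$, we have
$u\le|\partial B_1|^{-1}\int_{|x|}^{2L}\rho^{1-n}d\rho$. If $n=2$, we
also have $U\ge(2\pi)^{-1}\log(L/R)$. For all $n\ge2$ it follows that,
outside $B_{\sqrt L}$,
\[
y\le\tfrac23,\qquad y\le C\delta\bigl(1+\log_+(2L/|x|)\bigr).
\]
This region contributes at most $Cc\delta^3L^n\le C\delta J=o(\alpha J)$
to $m$.

Let $n=1$, so that $J$ is comparable to $1/L$. The first term of
$\theta$ contributes $O(L^{-3})$ to $m+\mu$. On the support of $k$ we
have $\delta\le y\le C\delta$. The second term thus contributes
$O(\delta J)$ to $m$ and $O((\delta L)^{-2})$ to $\mu$. All of these
are $o(\alpha J)$.
\end{proof}

\subsection{Reduction to the scalar equation}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Estimates in this proof are locally uniform in $\lambda\in\C_+$. Let
$\mathcal G=(\lambda-\Delta+a_\infty)^{-1}$, whose norm on $L^2$ is at
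most $1/\Rea\lambda$. On $H^1(\Omega_L)$ define
\begin{align*}
\mathcal E(W,V)&=\int y^2\nabla W\cdot\nabla\overline V+\theta y^2W\overline V,\\
\mathcal M(W,V)&=\int a_\infty y\overline V\,\mathcal G[(\Delta y+\theta y)W],
\end{align*}
and put $\|W\|_*^2=\mathcal E(W,W)$. Problem \eqref{eq:limitA} says that
$(\mathcal E-\mathcal M)(W,\cdot)=0$. From
$|\Delta y+\theta y|\le Jg+2\theta y$ and the definition of $\mu$, we get
\begin{equation}\label{eq:two}
\begin{aligned}
\|a_\infty yV\|_2&\le\alpha\|V\|_{L^2(B_R)}+\sqrt\mu\,\|V\|_*,\\
\|(\Delta y+\theta y)W\|_2&\le CJ\|W\|_{L^2(B_R)}+2\sqrt\mu\,\|W\|_* .
\end{aligned}
\end{equation}

Let $\mathcal H=\{w\in H^1:\int_{B_1}w=0\}$. Poincar\'e's inequality on
$B_R$ gives $\|w\|_{L^2(B_R)}\le C\|w\|_*$ on $\mathcal H$. So
$\mathcal M$ has norm $O(e_L)$ on $(\mathcal H,\|\cdot\|_*)$, where
\[
e_L=(\alpha+\sqrt\mu)(J+\sqrt\mu),\qquad e_L^2=o(\alpha J).
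\]
By the Lax--Milgram theorem, for large $L$ there is a unique
$w\in\mathcal H$ such that $(\mathcal E-\mathcal M)(1+w,\cdot)$
vanishes on $\mathcal H$. It is analytic in $\lambda$. Since
$\|1\|_*=\sqrt m$, it satisfies $\|w\|_*\le C(\sqrt m+e_L)$. Problem
\eqref{eq:limitA} has a nonzero solution exactly at the zeros of
\[
\zeta(\lambda):=(\mathcal E-\mathcal M)(1+w,1)
=-\mathcal M(1,1)+O(m+e_L^2).
\]
The $L^2$ norms of $Jk+\theta y$ on $\Omega_L$ and of $a_\infty y$ on
$\Omega_L\setminus B_R$ are $O(\sqrt{\mu m})$. Therefore
\[
\zeta(\lambda)=J\int_{B_R}a_\infty y\,\mathcal Gg+o(\alpha J).
\]
The functions $\mathcal Gg$ are bounded in $H^1(\Omega_L)$, and
$\|a_\infty\|_\infty\to0$. Any local weak limit lies in $H^1(\R^n)$ and
solves $(\lambda-\Delta)v=g$. Thus
$\mathcal Gg\to(\lambda-\Delta)^{-1}g$ in $L^2(B_R)$, and
\[
\frac{\zeta(\lambda)}{\alpha J}\longrightarrow
\int_{B_1}(\lambda-\Delta)^{-1}g=F(\lambda).
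\]
The quotients are locally bounded, so the convergence is locally
uniform. By Lemma~\ref{lem:g} and Hurwitz's theorem, $\zeta$ has an
isolated zero near $1+\ii$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $L,y,\theta$ from Proposition~\ref{prop:A}. With $Y=q\psi$, the
solutions of \eqref{eq:lin} are the fixed points in $L^2\times L^2$ of
\[
T_q(\lambda)\binom\phi Y=(1-\Delta)^{-1}
\binom{(1-\lambda)\phi-a\phi-(b/q)Y}{(1-\lambda/q)Y+a\phi+(b/q)Y}.
\]
By \eqref{eq:limits}, these compact operators converge in norm to the
one that corresponds to \eqref{eq:limitA}. Lemma~\ref{lem:persist}
gives instability for all large $q$. For such $q$, \eqref{eq:limits}
also gives $0<\gamma<\beta<(1+\varepsilon)\gamma$. If $n\ge2$, the
chosen rate is the constant $q^2c$. Apply
Proposition~\ref{prop:hopf}, with $\chi=1$ if that rate is $\gamma$
and with $\chi=\sigma$ if it is $\beta$.
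\end{proof}

\section{Construction of an unstable equilibrium for large
\texorpdfstring{$d_S/d_I$}{dS/dI}}\label{sec:B}

As $p\to\infty$, the susceptible density becomes constant in space.
Normalize $s=1$, so that $\sigma=1/(1+h)$ and $r=\sigma h$. The
equilibrium equation becomes
\begin{equation}\label{eq:shadowh}
q\Delta h+(\beta\sigma-\gamma)h=0 .
\end{equation}
The second equation of \eqref{eq:lin}, with $\phi=1$ and $\psi=hW$, reads
\begin{equation}\label{eq:shadowW}
\lambda h^2W=q\nabla\cdot(h^2\nabla W)-\beta\sigma rh^2(W-1).
\end{equation}
For $\lambda\in\C_+$ this problem is coercive. Its solution is analytic
in $\lambda$, and the maximum principle for $|W|^2$ gives $|W|\le1$.
The zero-mass condition is
\begin{equation}\label{eq:char}
\mathcal F(\lambda):=\int_\Omega(1+hW)=0 .
\end{equation}
We solve \eqref{eq:char} on a path of patches, transfer the root to a
domain, and finally return to finite $p$.

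\subsection{The patch problem}

Consider a finite path of patches with volumes $m_j\ge0$, total
transmission and recovery rates $B_j,C_j\ge0$, and symmetric
conductances $c_{ij}>0$ between neighbors. The analogues of
\eqref{eq:shadowh}--\eqref{eq:char} are
\begin{gather}
\sum_{i\sim j}c_{ij}(h_i-h_j)+(\sigma_jB_j-C_j)h_j=0,\qquad h_j>0,\label{eq:patchh}\\
\lambda m_jh_jW_j=\sum_{i\sim j}c_{ij}h_i(W_i-W_j)-r_j^2B_j(W_j-1),\label{eq:patchW}\\
\mathcal F_0(\lambda)=\sum_jm_j(1+h_jW_j).\notag
\end{gather}
Suppose that $\Rea\lambda\ge0$ and that some $B_j>0$. By considering an
index where $|W_j|$ is largest, one sees that \eqref{eq:patchW} is
uniquely solvable with $|W_j|\le1$. For real $\lambda\ge0$ one has
$0\le W_j\le1$. The same holds if $W=1$ is prescribed at an end of the
path.

\begin{proposition}\label{prop:patch}
For each $\varepsilon>0$ there are such a path and a solution of
\eqref{eq:patchh} with the following properties:
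\begin{enumerate}
\item $m_j>0$ and $B_j>(1+\frac1{280})C_j>0$ for all $j$;
\item one patch, denoted by $*$, satisfies $\sum_{j\ne*}m_j<\varepsilon m_*$;
\item $\mathcal F_0$ has a zero in $\C_+$.
\end{enumerate}
\end{proposition}

The infected level in the patch $*$ will be
\[
h_*=3e^{-2}\cdot\frac{459}{52000}=0.003583\ldots>\frac1{280}.
\]
An \emph{arm} consists of levels $h_1>\dots>h_N>h_{N+1}=h_*$, fluxes
$0=J_0<J_1\le\dots\le J_N$, and volumes $m_1,\dots,m_N\ge0$. We give it
the coefficients
\[
c_{j,j+1}=\frac{J_j}{h_j-h_{j+1}},\qquad
B_j=\frac{J_j-J_{j-1}}{r_j},\qquad C_j=0 .
\]
Then \eqref{eq:patchh} holds for $j\le N$. We prescribe $W_{N+1}=1$. In
terms of the slopes $P_j=(h_jW_j-h_{j+1}W_{j+1})/(h_j-h_{j+1})$,
equation \eqref{eq:patchW} becomes
\begin{equation}\label{eq:arm}
\lambda m_jh_jW_j=J_{j-1}(P_{j-1}-\sigma_jW_j-r_j)-J_j(P_j-\sigma_jW_j-r_j)
\end{equation}
for $1\le j\le N$. The \emph{response} of the arm is
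$A(\lambda)=\sum_{j\le N}m_j(1+h_jW_j)$.

A \emph{fed arm} is defined in the same way, except that
$1=J_0\le J_1\le\dots\le J_N$ and an input $P_0\in\C$ is prescribed in
\eqref{eq:arm}. This adds the term $P_0-W_1$ to the right side of the
first equation in \eqref{eq:patchW}, so the system remains uniquely
solvable. We allow the empty fed arm, with $N=0$ and response zero.

\subsection{A delay line}

\begin{lemma}\label{lem:delay}
Let $0<\eta<2\pi$. Consider a fed arm with input $e^{\ii\eta}$, and let
$A^\eta$ be its response at $\lambda=\ii$. There are arms whose total
volume is arbitrarily close to that of the fed arm, and for which
$A(\ii)$ is arbitrarily close to
\[
A^\eta-\sin\eta-\ii(1-\cos\eta).
\]
\end{lemma}

\begin{proof}
Let $T=2\pi-\eta$. Put $l$ new patches in front of the fed arm, with
levels $\Lambda^l,\dots,\Lambda^2,\Lambda$, fluxes equal to $1$, and
$m_jh_j=T/l$. Number them $1,\dots,l$ and let $\Lambda\to\infty$. On
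these patches $m_j\to0$ and $\sigma_j\to0$. Also $P_j-W_j\to0$, because
$|W|\le1$. So \eqref{eq:arm} tends to
\[
(\ii T/l)W_j=W_{j-1}-W_j,\qquad W_0=1 .
\]
In the limit, the old patches receive the input
$W_l=(1+\ii T/l)^{-l}$, and the new ones contribute $(1-W_l)/\ii$ to
the response. As $l\to\infty$, we have $W_l\to e^{-\ii T}=e^{\ii\eta}$.
\end{proof}

\subsection{An amplifying arm}

The constant $1/280$ comes from the next lemma.

\begin{lemma}\label{lem:amp}
There is an arm with $\Ima A(\ii)>0$.
\end{lemma}

\begin{proof}
We construct the levels and fluxes of a fed arm together with affine
functions $\ell_j(h)=\pi_j(h-z_j)$, $0\le j\le N$, such that
\[
\pi_0=1,\qquad\ell_{j-1}(h_j)=\ell_j(h_j)=:h_jE_j,\qquad\ell_N(h_*)=0 .
\]
We shall arrange that
\begin{equation}\label{eq:nu}
\nu_j:=J_{j-1}(\pi_{j-1}-\sigma_jE_j)-J_j(\pi_j-\sigma_jE_j)\ge0,
\qquad\sum_j\nu_jE_j>\frac12 .
\end{equation}

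Assume this for the moment. Take $m_jh_j=\eta\nu_j$, $P_0=e^{\ii\eta}$
and $\lambda=\ii$. The solution of \eqref{eq:arm} is analytic in $\eta$
near $0$, and $W_j=1$ at $\eta=0$. The slopes of the sequence $h_jE_j$,
with $E_{N+1}=0$, are the numbers $\pi_j$. Differentiating
\eqref{eq:arm} and comparing with \eqref{eq:nu} therefore gives
$W_j=1+\ii\eta E_j+O(\eta^2)$. It follows that
\[
\Ima A^\eta-(1-\cos\eta)=\eta^2\Bigl(\sum_j\nu_jE_j-\frac12\Bigr)+O(\eta^3).
\]
This is positive for small $\eta>0$, and Lemma~\ref{lem:delay} yields
the required arm. We now achieve \eqref{eq:nu} with two groups of
patches.

\emph{Patches of zero volume.} For $0<k\le1$ put
\[
h(k)=\frac{k^2}2,\qquad z(k)=\frac{k^3(2-k)}{4(1+k)} .
\]
Then
\[
h-z=\frac{k^2(2+k^2)}{4(1+k)},\qquad h^2+z=k(h-z),\qquad
z'=\frac{3k^2(2-k^2)}{4(1+k)^2}>0 .
\]
Take a fine partition $1=k_0>\dots>k_{N'}=3/10$. Set $z_j=z(k_j)$ for
$0\le j\le N'$, and $h_j=h(k_j)$ for $1\le j\le N'$. Then
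$h_j>z_{j-1}>z_j$. Define $\pi_j$ and $J_j$ by
\[
\pi_j(h_j-z_j)=\pi_{j-1}(h_j-z_{j-1}),\qquad
J_j\pi_j(h_j^2+z_j)=J_{j-1}\pi_{j-1}(h_j^2+z_{j-1}).
\]
The first relation is the matching condition for $\ell_{j-1}$ and
$\ell_j$. The second says that $\nu_j=0$, because
\[
\pi_i-\sigma_jE_j=\frac{\pi_i(h_j^2+z_i)}{h_j(1+h_j)}\qquad(i=j-1,\ j).
\]
Clearly $0<\pi_j<\pi_{j-1}$ and $J_j>J_{j-1}$. The product of the two
relations gives
\[
\log\frac{J_j\pi_j^2}{J_{j-1}\pi_{j-1}^2}
=\int_{z_j}^{z_{j-1}}\Bigl(\frac1{h_j^2+z}-\frac1{h_j-z}\Bigr)dz .
\]
As the mesh tends to zero, $\log(J_{N'}\pi_{N'}^2)$ therefore tends to
\begin{align*}
\int_{3/10}^1\frac{3(1-k)(2-k^2)}{k(1+k)(2+k^2)}\,dk
&=\int_{3/10}^1\Bigl(\frac3k-\frac2{1+k}+\frac{2k-8}{2+k^2}\Bigr)dk\\
&=3\log\tfrac{10}3-2\log\tfrac{20}{13}+\log\tfrac{300}{209}
-4\sqrt2\arctan\tfrac{7\sqrt2}{23}\\
&>3.6119-0.8616+0.3614-2.2993=0.8124 .
\end{align*}
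Since $\log(9/4)<0.8110$, we can fix a partition with
$J_{N'}\pi_{N'}^2>9/4$.

\emph{Patches without reaction.} We have $z_{N'}=459/52000$, and so
$e^2h_*=3z_{N'}<h_{N'}$. The line $\ell_{N'}$ is tangent at $e^2h_*$ to
the strictly convex function
\[
h\longmapsto\tfrac13\pi_{N'}\,h\log(h/h_*).
\]
Let $\ell_{N'+1},\dots,\ell_N$ be its tangents at the remaining points
of a fine partition of $[h_*,e^2h_*]$, in decreasing order and ending
at $h_*$. Let $h_j$ be the point where $\ell_{j-1}=\ell_j$, and keep
$J_j=J_{N'}$. Then $\nu_j=J_{N'}(\pi_{j-1}-\pi_j)>0$. In the variable
$w=\log(h/h_*)$, the tangent has slope $\pi_{N'}(1+w)/3$, and $E_j$
approaches $\pi_{N'}w/3$. As the mesh tends to zero,
\[
\sum_j\nu_jE_j\longrightarrow
J_{N'}\frac{\pi_{N'}^2}9\int_0^2w\,dw=\frac29J_{N'}\pi_{N'}^2>\frac12 .
\]
This proves \eqref{eq:nu}.
\end{proof}

\subsection{Joining two arms}

\begin{proof}[Proof of Proposition~\ref{prop:patch}]
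Fix the arm of Lemma~\ref{lem:amp}, with response $A_1$. For small
$\eta>0$, apply Lemma~\ref{lem:delay} to the empty fed arm. This gives a
second arm of arbitrarily small volume, with $A_2(\ii)$ arbitrarily
close to $-\sin\eta-\ii(1-\cos\eta)$. For $\lambda_0\in\C_+$ close to
$\ii$, the number $\xi=-\Ima A_1(\lambda_0)/\Ima A_2(\lambda_0)$ is
close to $\Ima A_1(\ii)/(1-\cos\eta)>0$. Define the real number $m_*$ by
\begin{equation}\label{eq:balance}
A_1(\lambda_0)+\xi A_2(\lambda_0)+m_*(1+h_*)=0 .
\end{equation}
Then $m_*(1+h_*)$ is close to $\Ima A_1(\ii)\cot(\eta/2)-\Rea A_1(\ii)$,
which tends to $+\infty$ as $\eta\to0$. Multiply the volumes and fluxes
of the second arm by $\xi$, so that its response becomes $\xi A_2$. For
each $\eta$ we can keep its new volume below $1$. Property (2) thus
holds when $\eta$ is small.

Join both arms to a patch $*$ of level $h_*$ and volume $m_*$. Let
$J_*$ be the sum of their final fluxes, and set
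$C_*=\sigma_*B_*+J_*/h_*$. Then \eqref{eq:patchh} holds in every patch.
Let $B_*\to\infty$. We have $B_*/C_*\to1+h_*$. Since $|W_j|\le1$,
equation \eqref{eq:patchW} gives $W_*\to1$. Hence
\[
\mathcal F_0\longrightarrow A_1+\xi A_2+m_*(1+h_*)
\]
locally uniformly in $\C_+$. The limit is positive on $(0,\infty)$ and
vanishes at $\lambda_0$ by \eqref{eq:balance}. Hurwitz's theorem gives
(3) for large $B_*$.

Finally, add a small $\varepsilon'>0$ to each $m_j$ and $B_j$, and add
$\varepsilon'\sigma_j$ to $C_j$. This preserves \eqref{eq:patchh}, (2)
and (3). It also gives (1), because $1/\sigma_j\ge1+h_*$.
\end{proof}

\subsection{From patches to a domain}

Flatten a piece of $\partial\Omega_0$ inside $\mathcal U$, and call the
resulting smooth domain $Q_*$. Choose two disjoint small cylinders in
$\mathcal U\setminus Q_*$ standing on the flat piece. Apply
Proposition~\ref{prop:patch} with $\varepsilon$ small, and multiply all
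$m_j,B_j,C_j,c_{ij}$ by one constant so that $m_*=|Q_*|$.

Along the axis of each cylinder, place the patches of one arm, in
order, as chambers $Q_j$ with $|Q_j|=m_j$ and disjoint closures. We
take them to be smooth convex solids of revolution with flat ends. They
fit because $\varepsilon$ is small. Let $l_{ij}$ be the distance between
neighbors. Join them by an axial tube whose cross-section is a ball of
$(n-1)$-dimensional measure $c_{ij}l_{ij}/q$. Round the corners by
adding sets of volume $o(1/q)$ between the flat ends. For large $q$,
this defines a smooth domain $\Omega_q$, diffeomorphic to $\Omega_0$
and equal to it outside $\mathcal U$.

Set $(\beta,\gamma)=(B_j,C_j)/m_j$ on $Q_j$. Along each tube,
interpolate these pairs by smooth convex combinations that are
constant near the ends. Then $\beta>(1+\frac1{280})\gamma$. The
constants $\min\beta/\gamma-1$ and $\max\beta/\gamma-1$ are a
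subsolution and a supersolution of \eqref{eq:shadowh}, and they do not
depend on $q$. Let $h$ be a solution between them, and let
$\mathcal F_q$ be the function in \eqref{eq:char}.

\begin{lemma}\label{lem:domain}
For large $q$, the function $\mathcal F_q$ has an isolated zero in $\C_+$.
\end{lemma}

\begin{proof}
Suppose that $-q\Delta v=g$ on $\Omega_q$, with $v$ and $g$ bounded
uniformly in $q$. Then $\|\nabla v\|_2\le Cq^{-1/2}$. Let $v_j$ be the
mean of $v$ on $Q_j$. For some $k>2$, the Poincar\'e and trace
inequalities on $Q_j$ give
\[
\|v-v_j\|_{L^2(Q_j)}+\|v-v_j\|_{L^k(\partial Q_j)}\le Cq^{-1/2}.
\]
By H\"older's inequality, the mean of $v$ over the mouth of a tube
differs from $v_j$ by $O(q^{1/k-1/2})=o(1)$. Test the equation with the
function that equals $1$ on $Q_j$, vanishes on the other chambers, and
is affine in the axial variable between chambers. The rounded corners
contribute at most $Cq\cdot o(q^{-1/2})\|\nabla v\|_2=o(1)$. We obtain
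\begin{equation}\label{eq:flux}
\sum_{i\sim j}c_{ij}(v_j-v_i)=\int_{Q_j}g+o(1).
\end{equation}

Apply \eqref{eq:flux} to $v=h$. Every limit of the means is a positive
solution of \eqref{eq:patchh}. That solution is unique. Indeed, if the
largest ratio $h_j'/h_j$ of two solutions exceeded $1$, the two
equations at that index would give
$B_j/(1+h_j')\ge B_j/(1+h_j)$, which is false. So $h\to h_j$ in
$L^2(Q_j)$.

Next apply \eqref{eq:flux} to $v=hW$. This function is bounded and
satisfies $-q\Delta v=a+(b-\lambda)v$. Every limit of its means has the
form $h_jW_j$, where $W_j$ solves \eqref{eq:patchW}. Thus
$\mathcal F_q\to\mathcal F_0$ pointwise and boundedly in $\C_+$, hence
locally uniformly. Since $\mathcal F_0>0$ on $(0,\infty)$, Hurwitz's
theorem applies.
\end{proof}

\subsection{Finite susceptible diffusion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $q$ as in Lemma~\ref{lem:domain}, and let $\Omega=\Omega_q$. For
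large $p$ put
\[
s_p=1-\frac qph,\qquad\beta_p=\frac{\beta\,(s_p+h)}{s_p(1+h)} .
\]
By \eqref{eq:shadowh}, $(s_p,h)$ is an endemic equilibrium for the rates
$\beta_p,\gamma$. As $p\to\infty$, the rate $\beta_p$ and the
coefficients $a_p,b_p$ in \eqref{eq:lin} converge uniformly to
$\beta,a,b$. The solutions of \eqref{eq:lin} are the fixed points of the
compact operator
\[
T_p(\lambda)\binom\phi\psi=
\binom{-(\lambda-p\Delta)^{-1}(a_p\phi+b_p\psi)}
{(\lambda-q\Delta)^{-1}(a_p\phi+b_p\psi)} .
\]
On $L^2$, the resolvent $(\lambda-p\Delta)^{-1}$ converges in norm to
$\lambda^{-1}$ times the averaging operator, locally uniformly in
$\C_+$. A pair is fixed by the limit of $T_p$ exactly when $\phi$ is
constant, $\psi=\phi hW$ and $\int(\phi+\psi)=0$. A nonzero fixed point
thus exists exactly when $\mathcal F_q(\lambda)=0$.

By Lemmas~\ref{lem:domain} and \ref{lem:persist}, $(s_p,h)$ is unstable
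for all large $p$. For such $p$ we also have
$\beta_p>(1+\frac1{280})\gamma$. Proposition~\ref{prop:hopf} gives an
oscillating system with the same inequality. Rescaling time yields every
pair with $d_S/d_I=p/q$.
\end{proof}

\section{Global convergence for
\texorpdfstring{$\beta\ge1.02\,\gamma$}{beta at least 1.02 gamma}}\label{sec:C}

Assume that $\beta\ge(1+\frac1{50})\gamma$. Let $(s,h)$ be the endemic
equilibrium with the same mass as the given solution. By homogeneity
we may assume that $ps+qh=1$. Put
\[
y=qh,\qquad\kappa=e^{-3.92}<\frac1{50},\qquad
\eta=\log\frac hs,\qquad d=\eta+3.92 .
\]
By \eqref{eq:range}, $d>0$ on $\overline\Omega$.

\subsection{Two pointwise inequalities}

For $u\in\R$ define
\[
\Phi=e^u-1-u,\qquad\Psi=\frac{e^u-1}{\sigma+re^u}-u,\qquad
G=\begin{cases}u^2/d,&u\ge-d/2,\\-u-d/4,&u\le-d/2.\end{cases}
\]
The function $G$ is $C^1$ in $(d,u)$ and solves the Hamilton--Jacobi
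equation
\begin{equation}\label{eq:HJ}
G_d+\tfrac14G_u^2=0 .
\end{equation}

\begin{lemma}\label{lem:lower}
We have $\Psi<G$ for $u\ne0$.
\end{lemma}

\begin{proof}
For $u\le-d/2$, the difference $G-\Psi$ decreases in $u$. We may
therefore assume that $u\ge-d/2$, so that $G=u^2/d$. Let
$\rho(z)=1/(1+e^{-z})$. Then $\rho(\eta)=r$, $\rho'(\eta)=r\sigma$ and
\[
\Psi=\frac{\rho(\eta+u)-\rho(\eta)-\rho'(\eta)u}{\rho'(\eta)} .
\]

Suppose first that $\eta\le0$. Since $|\rho''|\le1/(6\sqrt3)$, we have
$\Psi\le u^2/(12\sqrt3\,r\sigma)$. It is enough to show that
\[
H(r):=\log\frac{1-r}r+12\sqrt3\,r(1-r)>3.92\qquad(0<r\le\tfrac12).
\]
The derivative $H'$ has the sign of the concave function
$12\sqrt3\,r(1-r)(1-2r)-1$. This function is negative at $0.0577$ and
positive at $0.0578$. So $H$ attains its minimum between these two
points or at $1/2$. We have $H(1/2)=3\sqrt3$, and between the two points
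\[
H\ge\log\frac{0.9422}{0.0578}+12\sqrt3\cdot0.0577\cdot0.9423
>2.791+1.130>3.92 .
\]

Suppose now that $\eta>0$. Then $\Psi\le0$ for $u\ge-2\eta$, because
$\rho'$ is even and decreases on $(0,\infty)$. In the remaining case,
$v=-u$ satisfies $2\eta<v\le d/2$. This forces $d<d/4+3.92$, and so
$d<4\sqrt3$. Using $r>1/2$ and $z\coth z\le1+z^2/3$, we get
\[
\Psi\le v-2\tanh\frac v2\le\frac{v^3}{12+v^2}
\le\frac{v^2}{4\sqrt3}<\frac{v^2}d .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
We have $(1+\kappa)\sigma(G-\Psi)+\Phi-G\ge0$.
\end{lemma}

\begin{proof}
Note that $\Phi-\Psi=r(e^u-1)^2/(\sigma+re^u)$ and
$r/\sigma=\kappa e^d$. After division by $1-(1+\kappa)\sigma>0$, the
claim becomes
\begin{equation}\label{eq:upper}
G\le\Phi+\Gamma\,\frac{(e^u-1)^2}{\sigma+re^u},\qquad
\Gamma=\frac1{1-e^{-d}}-r>0 .
\end{equation}

If $d\ge4$, then $G\le\Phi$. To see this we may take $d=4$, since $G$
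decreases in $d$. For $u\le-2$ we have $\Phi-G=e^u$. For $u\ge-2$, the
quotient $\Phi/u^2=\int_0^1(1-z)e^{zu}dz$ increases in $u$ and exceeds
$1/4$ at $u=-2$.

If $d\le4$, then $\Gamma\ge1/d$. For $r\le1/2$ this follows from
$(1-e^{-d})^{-1}\ge1/2+1/d$. For $r>1/2$ we have $3.92<d\le4$, and so
$\Gamma>\sigma>1/3>1/d$. When $u\ge0$, inequality \eqref{eq:upper}
now follows from $(e^u-1)^2e^{-u}\ge u^2$. When $u=-v<0$, put
$w=1-e^{-v}\in(0,v)$. The right side of \eqref{eq:upper} is at least
$v-w+w^2/d$, and the minimum of this expression over $0\le w\le v$ is
exactly $G$.
\end{proof}

\subsection{The Lyapunov functional}

For a positive solution, put $Z=S/s$, $W=I/h$, $u=\log(W/Z)$ and
\[
V=\int_\Omega s(Z-1-\log Z)+h(W-1-\log W).
\]

\begin{lemma}\label{lem:V}
Along positive solutions,
\[
V'\le-\int\bigl|(1-y)\nabla\log Z+y\nabla\log W\bigr|^2
-\Bigl(\frac1{50}-\kappa\Bigr)\int\gamma\sigma h\,(G-\Psi).
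\]
\end{lemma}

\begin{proof}
Conservation of mass gives $V'=-\int(S_t/Z+I_t/W)$. Integrating by
parts, we find
\begin{align*}
-\int\frac{p\Delta S}Z&=-\int(1-y)|\nabla\log Z|^2+\int f_*\log Z,\\
-\int\frac{q\Delta I}W&=-\int y|\nabla\log W|^2-\int f_*\log W .
\end{align*}
The reaction terms contribute
$\int h(e^u-1)\bigl(\beta\sigma/(\sigma+re^u)-\gamma\bigr)$. Hence
\begin{equation}\label{eq:Vprime}
V'=-\int\bigl[(1-y)|\nabla\log Z|^2+y|\nabla\log W|^2\bigr]
+\int h(\beta\sigma\Psi-\gamma\Phi).
\end{equation}
By Lemmas~\ref{lem:lower} and \ref{lem:upper},
\begin{align*}
h(\beta\sigma\Psi-\gamma\Phi)
&=f_*G-h\bigl[\beta\sigma(G-\Psi)+\gamma(\Phi-G)\bigr]\\
&\le f_*G-\bigl(\tfrac1{50}-\kappa\bigr)\gamma\sigma h(G-\Psi).
\end{align*}
The function $d$ differs from $\log(y/(1-y))$ by a constant, so
$\nabla y=y(1-y)\nabla d$. From $f_*=-\Delta y$ and \eqref{eq:HJ} we
obtain the Hardy-type inequality
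\[
\int f_*G=\int y(1-y)\Bigl(G_u\nabla d\cdot\nabla u
-\tfrac14G_u^2|\nabla d|^2\Bigr)\le\int y(1-y)|\nabla u|^2 .
\]
Insert these bounds into \eqref{eq:Vprime}, and use the identity
\[
(1-y)|P|^2+y|Q|^2-y(1-y)|Q-P|^2=|(1-y)P+yQ|^2
\]
with $P=\nabla\log Z$ and $Q=\nabla\log W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The incidence, extended by zero at the origin, is Lipschitz for
$S,I\ge0$. So \eqref{eq:model} defines a continuous global semiflow on
nonnegative continuous pairs. If $I(0,\cdot)\not\equiv0$, both
components are positive for $t>0$. We have
\[
I_t\le q\Delta I+\|\beta\|_\infty I,\qquad
S_t\le p\Delta S+\|\gamma\|_\infty I .
\]
Mass conservation and the $L^1$--$L^\infty$ estimate for the heat
semigroup on unit time intervals bound first $I$ and then $S$,
uniformly in time. By parabolic regularity the orbit is precompact in
$C(\overline\Omega)^2$.

By Lemma~\ref{lem:V}, $V$ decreases to a finite limit. By Fatou's
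lemma, no point of the $\omega$-limit set has $I\equiv0$. Each of its
points is the time-one image of another, and is therefore strictly
positive. Since $V$ is continuous at positive pairs, it is constant on
this invariant set. Lemmas~\ref{lem:V} and \ref{lem:lower} then give
$u\equiv0$ and $\nabla\log Z\equiv0$ there. Thus $Z=W$ is constant, and
the mass constraint gives $Z=W=1$.
\end{proof}

\end{document}
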